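# Two decisions beyond the second bifurcation: sharp bistability thresholds on signed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontan and Altafini proved that their decision-making model on a signed network has exactly two stable decisions when the social effort lies between the first two bifurcation values $\pi_1$ and $\pi_2$. We determine how far this regime extends beyond $\pi_2$, uniformly in the size of the network. The answer depends on the local frustration $\eta\in[0,\frac12]$. For the hyperbolic tangent and $0<\eta<\frac12$, the optimal threshold is asymptotic to $\frac{1-2\eta}{4(1-\eta)}\pi_2\log\pi_2$. For balanced networks, and in the limit $\eta\to0$, it is exactly $\cosh^2a$, where $\sinh(2a)/(2a)=\pi_2$. We also obtain an unbounded gain over $\pi_2$ for arbitrary, non-identical sigmoids.

## 1. Setting and results

A *network* $\mathcal G$ is a connected weighted signed graph whose adjacency matrix $A=(a_{ij})$ is symmetric with zero diagonal. Put $\delta_i=\sum_j|a_{ij}|$, $\Delta=\operatorname{diag}(\delta_i)$ and $H=(h_{ij})=\Delta^{-1}A$. The model of [1] is

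$$\dot x=-\Delta x+\pi A\psi(x),\qquad \psi(x)=(\psi_1(x_1),\dots,\psi_n(x_n)).\tag{1}$$

Here $\pi>0$ is a parameter. Each $\psi_i$ is a *sigmoid*: it is $C^1$, odd and strictly concave on $[0,\infty)$, with $\psi_i'>0$, $\psi_i'(0)=1$ and $\psi_i(+\infty)=1$.

Let $\mu_1,\mu_2$ be the two largest eigenvalues of $H$. We assume $\mu_1>\mu_2>0$ and set $\pi_j=1/\mu_j$. Simplicity of $\mu_1$ is also assumed in [1], and $\mu_2>0$ is automatic for unbalanced networks [1, Lemma 2].

The Jacobian of (1) has real spectrum. An equilibrium is a *sink* if all its eigenvalues are negative, and *semistable* if none is positive. We call (1) **bistable** if it has exactly two semistable equilibria and both are sinks. For analytic sigmoids, these two then attract almost every initial condition (Lemma 1). Define

$$\pi_\star(\mathcal G)=\inf\{\pi>\pi_1:\ (1)\text{ is not bistable}\}.$$

### Previous results

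The main theorem of Fontan and Altafini [1, Theorem 2] says that the origin is globally stable for $\pi\le\pi_1$. For $\pi_1<\pi<\pi_2$, the only equilibria are the unstable origin and two sinks. Thus

$$\pi_\star\ge\pi_2 .$$

The balanced case is in [2]. When $\mu_2$ is simple, new equilibria appear at $\pi_2$, so the count of three equilibria cannot be extended. Additional *stable* equilibria are studied numerically in [1, 2].

For unsigned graphs, Couthures et al. [3] extend the condition $\pi<\pi_2$, which excludes non-consensus equilibria, to monotone Lipschitz nonlinearities. They also observe that on a five-vertex path the new equilibria are born unstable at $\sqrt2$ and stabilize near $2.463$. For related models, [4, 5] describe equilibria near the first bifurcation. I know of no earlier general bound on $\pi_\star$ that exceeds $\pi_2$. The question is analogous to global synchronization of Kuramoto oscillators on expanders [6].

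### New results

Define the **local frustration**

$$\eta(\mathcal G)=\min_{s\in\{\pm1\}^n}\ \max_i\ \frac1{\delta_i}\sum_{j:\ s_is_ja_{ij}<0}|a_{ij}|.$$

Replacing $\max_i$ by $\sum_i$ gives the frustration index of [1]. The network is structurally balanced exactly when $\eta(\mathcal G)=0$. Choosing $s$ to maximize $s^TAs$ shows that always $\eta(\mathcal G)\le\frac12$.

For a common sigmoid $\psi_i=\psi$ and $P>1$, the best possible guarantee is

$$\Pi(\eta,P)=\inf\{\pi_\star(\mathcal G):\ \eta(\mathcal G)\le\eta,\ \pi_2(\mathcal G)\ge P\},$$

where networks of all sizes are allowed. The known bound is $\Pi(\eta,P)\ge P$.

**Theorem A (sharp thresholds).** *Let $\psi=\tanh$.*

**(a)** *For $P>1$, put $\Pi_0(P)=\cosh^2a$, where $a>0$ solves $\sinh(2a)/(2a)=P$. Then*
$$\Pi(0,P)=\lim_{\eta\downarrow0}\Pi(\eta,P)=\Pi_0(P).$$

**(b)** *For fixed $0<\eta<\frac12$, as $P\to\infty$,*
$$\Pi(\eta,P)=\Big(\frac{1-2\eta}{4(1-\eta)}+o(1)\Big)P\log P .$$

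**(c)** *If $(1-2\eta)P\le1$, then $\Pi(\eta,P)=P$.*

For example, $\Pi_0(2)\approx2.73$, $\Pi_0(10)\approx23.0$ and $\Pi_0(100)\approx365$. Comparing power series in $a$ gives $\Pi_0(P)-1>\frac32(P-1)$. So on every balanced network the bistable interval is more than 50% longer than $(\pi_1,\pi_2)=(1,\pi_2)$.

Also $\Pi_0(P)=Pa\coth a\sim\frac12P\log P$. By (b), any fixed positive frustration therefore costs at least half of the leading constant.

**Theorem B (arbitrary sigmoids).** *Let $\eta(\mathcal G)\le\eta<\frac12$ and $\rho=1-2\eta$. System (1) is bistable if some $K\ge\pi/\pi_2$ satisfies*

$$\psi_i(K/2)\ge\frac1{1+\rho}\quad\text{and}\quad \pi\rho\,\psi_i'(10K/\rho)\ge2\qquad\text{for all }i.\tag{2}$$

*Consequently, for fixed $\eta<\frac12$:*

**(a)** *If the $\psi_i$ come from a fixed finite family, then $\pi_\star/\pi_2\to\infty$ as $\pi_2\to\infty$, uniformly over networks.*

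**(b)** *If $\psi_i=\psi$ and $\psi'(s)\asymp s^{-d}$ as $s\to\infty$, with $d>1$, then $\Pi(\eta,P)\asymp P^{d/(d-1)}$ as $P\to\infty$.*

For the sigmoid $s/(1+|s|)$ considered in [2], the optimal threshold thus has order $\pi_2^2$.

**Theorem C (every network).** *For arbitrary sigmoids and $\pi_1<\pi\le\pi_2$, there are exactly three equilibria $0,\pm x^*(\pi)$. Moreover $\pi_\star\ge\pi_2$, with equality if and only if some $\mu_2$-eigenvector of $H$ vanishes on the support of $x^*(\pi_2)$.*

In Theorem C, the endpoint $\pi=\pi_2$ and the characterization of equality are new. The rest is due to [1, 2] and follows from the same short proof. The exact value of $\Pi(\eta,P)$ at finite $P$, for $\eta>0$ outside the range of A(c), is not determined here.

## 2. Preliminaries

Since the $\psi_i$ are odd, changing signs of coordinates conjugates (1) to the system with matrix $(s_is_ja_{ij})$. When $\eta(\mathcal G)\le\eta$, we therefore assume that the negative entries of each row of $H$ have total absolute value at most $\eta$. With $\rho=1-2\eta$, this gives

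$$\sum_j|h_{ij}|=1,\qquad \rho\le(H\mathbf 1)_i\le1 .$$

Operations on vectors are coordinatewise. Put $\nu_i=\delta_i/\sum_j\delta_j$, $\mathbb Ez=\sum_i\nu_iz_i$ and $\langle z,w\rangle=\mathbb E[zw]$. The matrix $H$ is self-adjoint for this inner product, and matrix inequalities refer to it.

Strict concavity gives $s\psi_i'(s)<\psi_i(s)<\min(s,1)$ for $s>0$. Hence $k_i(s)=s/\psi_i(s)$, with $k_i(0)=1$, is even and strictly increasing in $|s|$. It satisfies $k_i(s)<1/\psi_i'(s)$ for $s\neq0$.

Write $m=\psi(x)$ and $D=\operatorname{diag}(1/\psi_i'(x_i))$. Equilibria solve $x=\pi Hm$ and lie in $(-\pi,\pi)^n$. The Jacobian $-(\Delta D-\pi A)D^{-1}$ is similar to $-D^{-1/2}(\Delta D-\pi A)D^{-1/2}$. Thus an equilibrium is semistable if and only if

$$\pi H\preceq D,\tag{3}$$

and it is a sink if and only if $\pi H\prec D$. In particular, the origin is not semistable for $\pi>\pi_1$.

**Lemma 1.** *A semistable equilibrium exists. If the $\psi_i$ are real analytic, almost every trajectory converges to a semistable equilibrium.*

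*Proof.* Consider Hopfield's energy [7],
$$V=\sum_i\delta_i\int_0^{m_i}\psi_i^{-1}(t)\,dt-\frac\pi2m^TAm .$$
We have $\partial V/\partial m_i=-\dot x_i$, which has the sign of $x_i$ when $|x_i|\ge\pi$. So trajectories are bounded, and the minimum of $V$ over $x\in[-\pi,\pi]^n$ is interior. The minimizer is an equilibrium at which the Hessian in $m$, namely $\Delta D-\pi A$, is positive semidefinite.

System (1) is the gradient descent flow of $V$ for the metric $\operatorname{diag}(\psi_i'(x_i))$. Bounded trajectories of analytic gradient flows converge [8]. For a $C^1$ diffeomorphism, the points whose orbits converge to a fixed point with an eigenvalue of modulus greater than one form a null set [9]. Apply this to the time-one map. ∎

For $K\ge\pi/\pi_2$, the form $Q(z,w)=\langle z,(\pi H-K)w\rangle$ has at most one positive eigenvalue. If $Q(w,w)>0$, then $Q$ is nonpositive on the $Q$-orthogonal complement of $w$. This gives the classical reverse Cauchy–Schwarz inequality

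$$Q(z,z)\,Q(w,w)\le Q(z,w)^2\qquad\text{whenever }Q(w,w)>0.\tag{4}$$

At an equilibrium, $Q(z,m)=\mathbb E[z(x-Km)]$.

**Lemma 2.** *Let $K\ge\pi/\pi_2$, let $x^*\ne0$ be an equilibrium, and put $m^*=\psi(x^*)$ and $k_i^*=k_i(x_i^*)$. Suppose $k_i^*\ge K$ for all $i$, strictly when $x_i^*\ne0$. Then*
$$\pi\langle z,Hz\rangle\le\mathbb E[k^*z^2]\qquad\text{for all }z.$$
*Equality forces $z$ to be proportional to $m^*$ on the support of $x^*$. If $x^*$ has full support, it is a sink.*

*Proof.* We have $Q(m^*,m^*)=\mathbb E[(k^*-K)m^{*2}]>0$. By (4) and the ordinary Cauchy–Schwarz inequality,
$$Q(z,z)\le\frac{(\mathbb E[(k^*-K)m^*z])^2}{\mathbb E[(k^*-K)m^{*2}]}\le\mathbb E[(k^*-K)z^2].$$
The equality statement comes from the second inequality. The last statement follows from $k_i^*<1/\psi_i'(x_i^*)$. ∎

## 3. Proof of Theorem C

Let $\pi_1<\pi\le\pi_2$. Lemma 1 gives a nonzero equilibrium $x^*$. Lemma 2 applies with $K=1$ to every nonzero equilibrium.

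Let $x$ be any nonzero equilibrium, and write $k=(k_i(x_i))_i$. Then
$$\mathbb E[km^2]=\pi\langle m,Hm\rangle\le\mathbb E[k^*m^2].$$
As in the uniqueness argument of Brezis and Oswald [10], exchange $x$ and $x^*$ and add:
$$\mathbb E[(k-k^*)(m^2-m^{*2})]\le0 .$$
Strict monotonicity of the $k_i$ gives $|m|=|m^*|$ and $k=k^*$. So equality holds in Lemma 2 for $z=m$, and $x=\pm x^*$.

At $x^*$, Lemma 2 gives
$$\langle z,(D-\pi H)z\rangle\ge\sum_i\nu_i(D_{ii}-k_i^*)z_i^2\ge0 .$$
A vector in the kernel of $D-\pi H$ must therefore vanish on the support of $x^*$. For vectors vanishing there, $Dz=z$. So the kernel consists exactly of the solutions of $\pi Hz=z$ that vanish on this support.

For $\pi<\pi_2$ the kernel is trivial, so $\pi_\star\ge\pi_2$. If it is nontrivial at $\pi_2$, then $x^*(\pi_2)$ is not a sink and $\pi_\star=\pi_2$.

Otherwise $\pm x^*(\pi_2)$ are sinks. Condition (3) is closed, so as $\pi\to\pi_2$ semistable equilibria can accumulate only at these two points. Near each, the implicit function theorem gives exactly one equilibrium, and it is a sink. Hence $\pi_\star>\pi_2$. ∎

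## 4. A bistability criterion beyond $\pi_2$

The spectral gap forces any additional equilibrium to have small opinions on average. Stability forces a definite fraction of its opinions to be large. We quantify both statements.

Fix $K>1$ and set
$$y_i(s)=s-K\psi_i(s),\qquad M=\max_i\max_{s\ge0}(-y_i(s))\in(0,K).$$
The odd function $y_i$ is strictly convex on $[0,\infty)$. It has a unique positive zero $s_i$, beyond which it increases to infinity. Put $b_i=\psi_i(s_i)$. We will use the following consequence:

$$\text{if }|y_i(t)|>M,\text{ then }y_i(s)-y_i(t)\text{ has the sign of }s-t\text{ for all }s\in\mathbb R.\tag{5}$$

**Lemma 3.** *Let $\eta(\mathcal G)\le\eta$, $K>1$ and $K\ge\pi/\pi_2$. Suppose $\ell>0$ satisfies*

$$\ell\le\pi\big((1-\eta)\min_i\psi_i(\ell)-\eta\big),\qquad Y:=\min_iy_i(\ell)>M.\tag{6}$$

*Then there is a sink $x^*\in[\ell,\pi]^n$, and every equilibrium $x\ne\pm x^*$ satisfies*

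$$\sum_i\nu_i\,b_i\,\frac{y_i(|x_i|)}{Y+y_i(|x_i|)}\le0.\tag{7}$$

*Proof.* By (6), the map $x\mapsto\pi H\psi(x)$ sends $[\ell,\pi]^n$ into itself. Brouwer's theorem gives an equilibrium $x^*$ in this cube. It has $y_i^*:=y_i(x_i^*)\ge Y>0$, so $k_i^*>K$. By Lemma 2 it is a sink.

Define
$$\sigma_i(s)=\frac{m_i^*-\psi_i(s)}{y_i^*-y_i(s)},\qquad J_i(s)=m_i^*-y_i^*\sigma_i(s)=\frac{y_i^*\psi_i(s)-m_i^*y_i(s)}{y_i^*-y_i(s)},$$
extended continuously at $s=x_i^*$. By (5) and $y_i'(x_i^*)>0$, we have $\sigma_i>0$ everywhere.

Let $z=m^*-m\ne0$. The two equilibrium equations give
$$Q(z,z)=\mathbb E[z^2/\sigma(x)]>0,\qquad Q(z,m^*)=\mathbb E[y^*z],\qquad Q(m^*,m^*)=\mathbb E[y^*m^*]>0.$$
By (4) and Cauchy–Schwarz,
$$Q(z,z)\,\mathbb E[y^*m^*]\le(\mathbb E[y^*z])^2\le Q(z,z)\,\mathbb E[y^{*2}\sigma(x)].$$
Thus $\mathbb E[y^*J(x)]\le0$. The same holds for the equilibrium $-x$. By oddness of $\psi_i$ and $y_i$, for $s\ge0$,
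$$J_i(s)+J_i(-s)=\frac{2J_i(s)y_i(s)}{y_i^*+y_i(s)}.$$
Adding the two inequalities therefore yields

$$\mathbb E\Big[J(|x|)\,\frac{y^*\,y(|x|)}{y^*+y(|x|)}\Big]\le0.\tag{8}$$

We claim that $J_i(s)y_i(s)\ge b_iy_i(s)$ for $s\ge0$. The points $(\psi_i(s),y_i(s))$ and $(m_i^*,y_i^*)$ lie on the graph of the convex function $t\mapsto\psi_i^{-1}(t)-Kt$ on $[0,1)$, which vanishes at $b_i$. The line through them (the tangent, if they coincide) has positive slope and vanishes at $J_i(s)$.

- If $y_i(s)<0$, then $b_i$ lies between the two abscissae. The line is nonnegative at $b_i$, so $J_i(s)\le b_i$.
- If $y_i(s)>0$, then $b_i$ lies to the left of both. The line is nonpositive at $b_i$, so $J_i(s)\ge b_i$.

This proves the claim, so $J$ may be replaced by $b$ in (8). Finally, for $y\ge-M$, the function $t\mapsto ty/(t+y)$ is nondecreasing on $t>M$. So $y^*$ may be replaced by $Y$, giving (7). ∎

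**Proposition 4.** *Under the hypotheses of Lemma 3, let $R>0$ and put*
$$Z=\min_iy_i(R),\qquad \zeta=\max_i\frac1{\pi\psi_i'(R)},\qquad \beta=\frac{\min_ib_i}{\max_ib_i}.$$
*System (1) is bistable if $Z>0$ and*

$$\beta(\rho-\zeta)\frac Z{Y+Z}>\frac M{Y-M}.\tag{9}$$

*Proof.* Suppose $x\ne\pm x^*$ is semistable. Let $U=\{i:|x_i|<R\}$ and $p=\nu(U)$. Testing (3) on $\mathbf 1_U$ gives
$$\zeta p\ge\langle\mathbf 1_U,H\mathbf 1_U\rangle=\langle\mathbf 1_U,H\mathbf 1\rangle-\langle H\mathbf 1_U,\mathbf 1_{U^c}\rangle\ge\rho p-(1-p).$$
So $1-p\ge(\rho-\zeta)p$. Since $y\mapsto y/(Y+y)$ is increasing, (7) gives
$$\beta(1-p)\frac Z{Y+Z}\le p\,\frac M{Y-M}.$$
This forces $p>0$. The two inequalities then contradict (9). ∎

**Proof of Theorem B, except the upper bound in (b).** Assume (2). Then $K/2>\psi_i(K/2)\ge\frac12$, so $K>1$. Also $y_i(K/2)\le0$, so $b_i\ge\frac12$ and $\beta\ge\frac12$.

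Take $\ell=R=10K/\rho$. From $R\psi_i'(R)<1$ and (2) we get $R<\pi\rho/2$. Moreover $(1-\eta)\psi_i(R)-\eta\ge\frac12-\eta=\rho/2$. This proves the first part of (6).

Next, $Y=Z>R-K$, so $Y-M>R-2K\ge8K/\rho$. This proves the second part of (6), and shows that the right side of (9) is less than $\rho/8$. Since $\zeta\le\rho/2$, the left side is at least $\rho/8$. So (1) is bistable.

For (a), choose $K_0$ satisfying the first condition in (2), and fix any $K\ge K_0$. Once $\pi_2$ is large, the second condition holds for all $\pi\in[\pi_2,K\pi_2]$. With Theorem C, this gives $\pi_\star\ge K\pi_2$.

For the lower bound in (b), let $\pi_2\ge P$ and $P\le\pi\le cP^{d/(d-1)}$. Take $K=\max(K_0,\pi/P)$. Then $\pi K^{-d}\ge\min(PK_0^{-d},c^{1-d})$, so (2) holds for small $c$ and large $P$. Theorem C covers $\pi_1<\pi<P$. ∎

**Lower bound in Theorem A(b).** Fix
$$0<c<\frac{\rho}{2(1+\rho)}=\frac{1-2\eta}{4(1-\eta)},$$
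and choose $r<\frac12$ with $\rho(r-c)>c$. For $\pi_2\ge P$ and $P\le\pi\le cP\log P$, take
$$K=c\log P,\qquad R=r\log P,\qquad \ell=\rho P/2 .$$
For large $P$, (6) holds. Also
$$\beta=1,\qquad \zeta\le P^{2r-1},\qquad M\le c\log P,\qquad Z\ge(r-c)\log P,\qquad \frac{Y+Z}{Y-M}\to1 .$$
So (9) holds for large $P$, uniformly in $\pi$ and in the network. With Theorem C, $\Pi(\eta,P)\ge cP\log P$. ∎

## 5. The exact threshold

In this section $\psi=\tanh$. For $a>0$, set
$$\pi=\cosh^2a,\qquad \kappa=a\coth a,\qquad \theta=\kappa-1,\qquad \Gamma=\pi-\kappa,\qquad q_0=\frac{\kappa\theta}{\kappa+1}.$$
We use the notation of Section 4 with $K=\kappa$, so $y(s)=s-\kappa\tanh s$. We need three elementary estimates:

$$\Gamma\ge\kappa(\kappa^2-1)\ge2\theta,\qquad \frac{2\kappa q_0}\Gamma\le\frac12,\qquad M\le q_0\tanh a.\tag{10}$$

The derivative of $\sinh a\,\cosh^{-1/3}a$ is $\frac23\cosh^{2/3}a+\frac13\cosh^{-4/3}a$, which is at least $1$ by the AM–GM inequality. Integrating gives $\pi\ge\kappa^3$ (Lazarević's inequality), and hence the first estimate. The second follows because $2\kappa/(\kappa+1)^2\le\frac12$.

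For the third, direct maximization and concavity of the integrand give
$$M=\sqrt{\kappa(\kappa-1)}-\operatorname{arcosh}\sqrt\kappa=\int_1^\kappa\sqrt{1-1/t}\,dt\le\theta\sqrt{\frac{\kappa-1}{\kappa+1}} .$$
Combine this with $\tanh^2a=1-1/\pi\ge1-\kappa^{-2}$.

**Lemma 5.** *Let $X$ be a bounded real random variable, $m=\tanh X$ and $T=\log(\cosh X/\cosh a)$. If*
$$\mathbb EX=\pi\,\mathbb Em,\qquad \mathbb ET\ge0,\qquad \mathbb E\tanh T\ge0,$$
*then $\operatorname{Cov}(X,m)\ge\kappa\operatorname{Var}(m)$.*

*Proof.* Put $\bar y=\mathbb Ey(X)=\Gamma\,\mathbb Em$. We must show that
$$\operatorname{Cov}(y(X),m)=\mathbb E[m\,y(X)]-\bar y^2/\Gamma\ge0.$$
If $|\bar y|>M$, choose $t$ with $y(t)=\bar y$. The covariance equals $\mathbb E[(m-\tanh t)(y(X)-y(t))]$, which is nonnegative by (5).

Suppose now that $|\bar y|\le M$. Let $\chi(t)=t^2$ for $|t|\le M$, and $\chi(t)=2M|t|-M^2$ otherwise. This function is convex and $C^1$. Regard $m,y,T$ as functions of a real variable $s$. We will prove that

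$$\Phi(s):=\pi my-(\Gamma-2\theta)T-2\theta\tanh T-\frac\pi\Gamma\chi(y)\ge0.\tag{11}$$

Since $\Gamma\ge2\theta$, taking expectations and applying Jensen's inequality then gives $\mathbb E[my]\ge\chi(\bar y)/\Gamma=\bar y^2/\Gamma$, as required.

The function $\Phi$ is even and $\Phi(a)=0$. So it suffices to show that $\Phi'\le0$ on $(0,a)$ and $\Phi'\ge0$ on $(a,\infty)$. For $s>0$, put
$$v=1-e^{-2T},\qquad z=\tanh T,\qquad q=\frac ym=s\coth s-\kappa,\qquad \hat q=\operatorname{sgn}(q)\min(|q|,M/m).$$
We have $0<q'\le m=T'$, where the upper bound is equivalent to $\tanh s\le s$. So $T,v,z,q,\hat q$ all have the sign of $s-a$, and $|\hat q|\le|q|\le|T|$.

Using $\pi m'=1-v$, $\pi y'=\Gamma+\kappa v$ and $\chi'(y)=2m\hat q$, we find

$$\frac{\Phi'}m=(1-v)q+\kappa v+2\theta z^2-2\hat q\Big(1+\frac{\kappa v}\Gamma\Big).\tag{12}$$

*Case $0<s<a$.* The first term of (12) is negative. Also $v\le-2|T|-2T^2$ and $z^2\le T^2$. The last term, including its sign, is at most $2|\hat q|\le 2|T|$. Therefore
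$$\Phi'/m\le-2\kappa|T|-2\kappa T^2+2\theta T^2+2|T|\le0 .$$

*Case $s>a$.* Now $0<v<1$, and $0<\hat q\le q_0$ by (10). From (10) and (12),
$$\Phi'/m\ge(\kappa-\tfrac12)v+2\theta z^2-(1+v)\hat q .$$
We have $v=2z/(1+z)$. Also $z\ge\tanh\hat q\ge\hat q/(1+\hat q)$, so $\hat q\le z(1+\hat q)$. Hence
$$(1+z)\frac{\Phi'}m\ \ge\ z+2\theta z(1+z)-(1+3z)\hat q\ \ge\ 2z\big(\theta(1+z)-2\hat q\big)\ \ge\ 2z\,f(\hat q),$$
where $f(t)=\theta\big(1+\frac t{1+t}\big)-2t$.

The function $f$ is concave and $f(0)>0$. Since $q_0\ge\theta/2$,
$$f(q_0)\ge\theta\Big(1+\frac\theta{\kappa+1}\Big)-2q_0=0 .$$
So $f(\hat q)\ge0$, which completes the proof of (11). ∎

The next lemma supplies the two inequalities assumed in Lemma 5. Its logarithmic case is a form of the Friedland–Karlin inequality [11].

**Lemma 6.** *Let $\eta(\mathcal G)\le\eta$, let $x$ be semistable, and put $F_i=\cosh^2(x_i)/\pi+2\eta$. Then $\mathbb E\,g(F)\ge0$ for both $g(t)=\frac12\log t$ and $g(t)=\frac{t-1}{t+1}$.*

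*Proof.* Let $|H|=(|h_{ij}|)$. The matrix $|H|-H$ is self-adjoint and entrywise nonnegative, with row sums at most $2\eta$. So (3) gives $|H|\preceq\operatorname{diag}(F)$.

The Perron eigenvalue of $\operatorname{diag}(F)^{-1}|H|$ is therefore at most $1$. Its positive eigenvector $w$ satisfies $F_i\ge\sum_j|h_{ij}|w_j/w_i$. Both functions $g$ are increasing and concave, with $g(1/t)=-g(t)$. Hence
$$\mathbb E\,g(F)\ge\sum_{i,j}\nu_i|h_{ij}|\,g(w_j/w_i)=0,$$
because $\nu_i|h_{ij}|$ is symmetric in $i$ and $j$. ∎

**Lower bound in Theorem A(a).** The function $\Pi(\eta,P)$ is nonincreasing in $\eta$, so it suffices to show $\lim_{\eta\downarrow0}\Pi(\eta,P)\ge\Pi_0(P)$.

Suppose this fails. Then there are networks $\mathcal G_j$ with $\eta_j=\eta(\mathcal G_j)\to0$ and $\pi_2(\mathcal G_j)\ge P$ that are not bistable at parameters $\pi^{(j)}\to\pi<\Pi_0(P)$. By Theorem C, $\pi\ge P$. Write $\pi=\cosh^2a$ and use the notation above. The inequality $\pi<\Pi_0(P)$ means that $\pi/\kappa=\sinh(2a)/(2a)<P$. Thus
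$$K':=\pi/P<\kappa .$$

Let $\alpha>0$ solve $\alpha=\pi\tanh\alpha$. Since $\pi>\kappa$, we have $\alpha>a$. By (10), $y(\alpha)=\Gamma\tanh\alpha>M$. Fix $\ell\in(0,\alpha)$ with $Y=y(\ell)>M$. Since $\ell<\pi\tanh\ell$, Lemma 3 applies to $\mathcal G_j$ with $K=\kappa$ for large $j$.

Failure of bistability now gives a semistable equilibrium $x^{(j)}$ satisfying (7). View $x^{(j)}$ as a random variable under the measure $\nu$ of $\mathcal G_j$. These variables are uniformly bounded, so a subsequence converges in law to a bounded variable $X$. Put $m=\tanh X$ and $m^{(j)}=\tanh x^{(j)}$. We pass four relations to the limit.

1. Self-adjointness gives $\mathbb Ex^{(j)}=\pi^{(j)}\langle H\mathbf 1,m^{(j)}\rangle$, and $\|H\mathbf 1-\mathbf 1\|_\infty\le2\eta_j$. Hence $\mathbb EX=\pi\mathbb Em$.

2. Lemma 6 gives $\mathbb ET\ge0$ and $\mathbb E\tanh T\ge0$.

3. Apply (4) with $K=\pi^{(j)}/P$, $z=m^{(j)}$ and $w=\mathbf 1$. Here $Q(\mathbf 1,\mathbf 1)\to\pi-K'>0$. In the limit, $\mathbb E[m(X-K'm)]\le(\pi-K')(\mathbb Em)^2$. Equivalently, $\operatorname{Cov}(X,m)\le K'\operatorname{Var}(m)$.

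4. Inequality (7) gives $\mathbb E\big[y(|X|)/(Y+y(|X|))\big]\le0$.

Since $K'<\kappa$, relations 1–3 and Lemma 5 force $\operatorname{Var}(m)=0$. So $X$ is constant, and by relation 1 it equals $0$ or $\pm\alpha$. Relation 2 excludes $0$. Relation 4 excludes $\pm\alpha$, since $y(\alpha)>0$. This is a contradiction. ∎

## 6. Extremal networks

It remains to prove the upper bounds. All agents now share one sigmoid $\psi$. We first realize small matrices by networks without loops.

**Lemma 7.** *Let $B$ be an irreducible matrix of order at least two, with absolute row sums at most $1$. Suppose it is self-adjoint for positive weights $w_r$, and its largest eigenvalues are $\lambda_1>\lambda_2>0$. Call a solution of $\xi=\pi B\psi(\xi)$ stable if $\pi B\prec\operatorname{diag}(1/\psi'(\xi_r))$.*

*If there are four stable solutions, then some network satisfies*
$$\pi_2=1/\lambda_2,\qquad 1-2\eta(\mathcal G)\ge\min_r(B\mathbf 1)_r,\qquad \pi_\star\le\pi .$$

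*Proof.* Replace each index $r$ by a block of $2N$ vertices, split into two equal halves. Put $\gamma_r=1-\sum_{t\ne r}|B_{rt}|\ge|B_{rr}|$. For $i$ in block $r$, set $h_{ii}=0$ and
$$h_{ij}=\begin{cases}B_{rt}/(2N),&j\text{ in block }t\ne r,\\ (B_{rr}+\gamma_r)/(2N),&j\text{ in the other half of block }r,\\ (B_{rr}-\gamma_r)/(2N-2),&j\ne i\text{ in the same half.}\end{cases}$$
The absolute row sums equal $1$, and $a_{ij}=w_rh_{ij}$ is symmetric. So this defines a connected network with normalized matrix $H$. The row sums of $H$ are those of $B$, which gives the bound on $\eta(\mathcal G)$.

On vectors constant on blocks, $H$ acts as $B$. On the orthogonal complement, its eigenvalues are $-\gamma_r$ and $(\gamma_r-B_{rr})/(2N-2)$, all at most $1/(N-1)$.

Take $N-1>\max(\pi,1/\lambda_2)$. Then $\mu_1=\lambda_1$ and $\mu_2=\lambda_2$. Each stable solution lifts to an equilibrium that is constant on blocks. Its matrix $D\succeq I$ preserves both subspaces, so it is a sink. The network therefore has four sinks at $\pi$. ∎

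### Two blocks: Theorems A(a), A(c) and B(b)

For $1/P<\lambda\le1$ and $\pi>P$, take
$$B=\frac12\begin{pmatrix}\lambda+1/P&\lambda-1/P\\ \lambda-1/P&\lambda+1/P\end{pmatrix}.$$
Its eigenvalues are $\lambda$ and $1/P$, and its row sums are $\lambda$. Let $t,s>0$ solve $t=\pi\lambda\psi(t)$ and $s=(\pi/P)\psi(s)$. The solutions $\pm(t,t)$ are stable by strict concavity. The solutions $\pm(s,-s)$ are stable if

$$\pi\lambda\psi'(s)<1.\tag{13}$$

So (13) implies $\Pi(\eta,P)\le\pi$ for every $\eta\ge(1-\lambda)/2$.

*Theorem A(a).* Take $\lambda=1$ and any $\pi>\Pi_0(P)=\cosh^2a$. Then $s\coth s=\pi/P>a\coth a$, so $s>a$. Hence $\pi\psi'(s)=2Ps/\sinh(2s)<1$. This gives $\Pi(0,P)\le\Pi_0(P)$.

*Theorem A(c).* For any $\pi>P$, strict concavity gives $(\pi/P)\psi'(s)<1$. So (13) holds when $\lambda$ is close enough to $1/P$. Since $\lambda>1/P\ge1-2\eta$, we get $\Pi(\eta,P)\le P$. Theorem C gives the reverse inequality.

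*Theorem B(b).* Take $\lambda=1$ and $\pi=CP^{d/(d-1)}$. As $P\to\infty$, we have $s\sim\pi/P$, so $\pi\psi'(s)=O(C^{1-d})$. Thus (13) holds for a large constant $C$. ∎

### Four blocks: Theorem A(b)

Here negative edges stabilize a group of agents whose opinions are comparatively weak. Fix $0<\varepsilon<\eta<\frac12$, and set
$$B^+=\begin{pmatrix}-\varepsilon&\rho+\varepsilon\\ 1-\varepsilon&\varepsilon\end{pmatrix},\qquad \omega=\frac{\rho+\varepsilon}{1+\rho}.$$
The matrix $B^+$ is self-adjoint for the weights $(1-\omega,\omega)$, and we use this inner product on $\mathbb R^2$. Its row sums are $\rho$ and $1$, and its absolute row sums are at most $1$. It has one positive and one negative eigenvalue.

For large $P$, put
$$s=\tfrac{1+\varepsilon}2\log P,\qquad K=(\omega+\varepsilon)s,\qquad \pi=KP,$$
$$\xi=(\sqrt s,\,s),\qquad m=\tanh\xi,\qquad u=Km-\xi .$$
Then $\langle u,m\rangle=(\varepsilon+o(1))s>0$. Define a self-adjoint matrix $B^-$ by
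$$\pi B^-z=Kz-\frac{\langle u,z\rangle}{\langle u,m\rangle}\,u .$$
It satisfies $\pi B^-m=\xi$. Its largest eigenvalue is $K/\pi=1/P$, and its entries are $O(1/P)$. Let
$$B=\frac12\begin{pmatrix}B^++B^-&B^+-B^-\\ B^+-B^-&B^++B^-\end{pmatrix}.$$
This matrix is self-adjoint for the weights $(1-\omega,\omega,1-\omega,\omega)$. It acts as $B^+$ on vectors $(z,z)$ and as $B^-$ on vectors $(z,-z)$.

For large $P$, each entry of $B^-$ is smaller in absolute value than the corresponding entry of $B^+$. So $B$ has no zero entries, and it has the same row sums and absolute row sums as $B^+$. Its largest eigenvalue is simple, and its second largest is $1/P$.

The vectors $\pm(\xi,-\xi)$ solve the equilibrium equation. To check stability, let $D=\operatorname{diag}(\cosh^2\sqrt s,\ \cosh^2s)$ and take $P$ large.

- We have $D\succ\pi B^-$, because $\cosh^2\sqrt s>K$.
- The matrix $D/\pi-B^+$ has fixed off-diagonal entries. Its first diagonal entry is at least $\varepsilon$. Its second is at least $P^\varepsilon/(4K)-\varepsilon$, which tends to infinity. Hence $D\succ\pi B^+$.

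So these two solutions are stable.

For large $P$, the map $z\mapsto\pi B\tanh z$ also sends $[\pi\rho/2,\pi]^4$ into itself. A fixed point in this cube is stable, since $\cosh^2(\pi\rho/2)>\pi$ and $B\preceq I$. This point and its negative are two further stable solutions.

Lemma 7 now gives, for all large $P$,
$$\Pi(\eta,P)\le\frac{(\omega+\varepsilon)(1+\varepsilon)}2\,P\log P .$$
As $\varepsilon\downarrow0$, the coefficient tends to $\frac{\rho}{2(1+\rho)}=\frac{1-2\eta}{4(1-\eta)}$. This matches the lower bound of Section 4 and completes the proof of Theorem A. ∎
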